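\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\hbar}
\newcommand{\Ch}{\C[[\h]]}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\oqg}{\cO_q(G(k,n))}

\title{Derivations and the invariant Hochschild cohomology\\ of quantum positroid varieties}
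\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute, in all degrees, the torus-invariant Hochschild cohomology of every quantum positroid variety, in characteristic zero and for a transcendental deformation parameter. It is the singular cohomology of the punctured cone over the corresponding open positroid variety. For the quantum grassmannian $\oqg$ with $k$ and $n$ coprime, the dimensions are therefore given by rational $q$-Catalan numbers. The same theorem holds in every Lie type, for any equivariant quantisation of a projected Richardson variety. These varieties are usually singular, and the main step is to show that their boundary strata, which contain the singularities, contribute nothing. We also determine all the derivations, invariant or not, of every quantum positroid variety. The facts that we need about smooth symplectic varieties are proved in an appendix.
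\end{abstract}

\section{Introduction}

Fix a field $K$ of characteristic zero and an element $q\in K$ that is transcendental over $\Q$. A \emph{quantum positroid variety} is a factor of the quantum grassmannian $\oqg$ by a torus-invariant prime ideal other than the irrelevant ideal. For each of these algebras we compute the torus-invariant Hochschild cohomology in all degrees, and the whole of the first Hochschild cohomology group.

The problem has its origin in the study of scattering amplitudes. Movshev and Schwarz \cite{ms} showed that the volume forms on positroid cells deform to Hochschild homology classes. Launois and Lenagan \cite{ll} then proposed computing the Hochschild (co)homology of quantum positroid varieties, and took the first step. They showed that, for $2\le k\le n-2$ and $q$ not a root of unity, $\HH^1(\oqg)$ has as a basis the $n$ column derivations, which come from the torus action.

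The first cohomology group is also known for square quantum matrices \cite{llm} and for many quantum nilpotent algebras \cite{llo}. The higher groups are known for quantum affine spaces \cite{nsw} and for $2\times2$ quantum matrices \cite{to}. For formal quantisations of smooth symplectic varieties, Hochschild (co)homology is de Rham cohomology \cite{nt,de}. Liu and Liu \cite{liu} have recently carried this over to the homology of a large class of generic quantum cluster algebras in which the frozen variables are inverted. These last results rest on smoothness, whereas the cone over a positroid variety is singular unless it is a linear space.

Let $A$ be a quantum positroid variety and let $T$ be the $n$-dimensional torus that acts on it. Let $Y$ be the affine cone over the corresponding complex positroid variety, and let $Y^\circ\subseteq Y$ be the open set on which the Pl\"ucker coordinates of the Grassmann necklace are nonzero. Our first result, Theorem~\ref{thm-positroid}, is that
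\[
\HH^i(A)^T\;\cong\;H^i(Y^\circ;K)\qquad\text{for all } i\ge0 .
\]
This is an isomorphism of rings when $K$ is algebraically closed. Thus the number $n$ found in \cite{ll} is a first Betti number, and the invariant cohomology vanishes above $\dim Y$ however singular $Y$ may be. Galashin and Lam \cite{gl2} have related the right hand side to Khovanov--Rozansky homology and to rational Catalan numbers, and this gives explicit formulas. The result is a special case of Theorem~\ref{thm-general}, which treats projected Richardson varieties in all partial flag varieties.

Our second result, Theorem~\ref{thm-derivations}, extends the theorem of \cite{ll} to all positroids:
\[
\mathrm{Der}(A)=\mathrm{InnDer}(A)\oplus\bigoplus_z z\,\fd_z .
\]
Here $z$ runs over the central Laurent monomials in the necklace coordinates, and $\fd_z$ is a space of combinations of column derivations that can be read off from the poles of $z$.

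A key point in \cite{ll} is that each of the two extreme quantum Pl\"ucker coordinates commutes with the others up to powers of $q$ of a fixed sign. We show that a sign property of this kind holds along the whole boundary $Y\setminus Y^\circ$. Near each piece of the boundary there is a unit $c$ such that conjugation by $c$, corrected by the torus action, contracts a neighbourhood onto that piece, to first order in $q-1$. Because $Y$ has rational singularities, the local cohomology along the piece has strictly negative degree for this contraction. But inner automorphisms act trivially on Hochschild cohomology, and so the piece contributes nothing. This moves the problem to the smooth variety $Y^\circ$, which can be made symplectic by adjoining variables. For derivations of arbitrary weight we use in addition a cluster torus, in the spirit of \cite{op,llm}.

The results have two limitations. Our proofs specialise to $q=1$, so they need $q$ to be transcendental, as does the description of quantum positroid varieties in \cite{lln}. In degrees two and higher, the only nonzero weights that we treat are the weights of central elements.

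\section{Basic definitions}\label{sec-basic}

We use the conventions of \cite{ll}. The algebra $\oqg$ is generated by the maximal quantum minors $[I]$ of a $k\times n$ quantum matrix, where $I$ runs over the $k$-subsets of $\{1,\dots,n\}$ and $0<k<n$. The action of $T$ amounts to a $\Z^n$-grading in which $[I]$ has weight $\sum_{i\in I}e_i$. The \emph{column derivation} $D_i$ multiplies an element of weight $\mu$ by $\mu_i$.

A \emph{positroid} $\cM$ is the set of indices of the nonzero Pl\"ucker coordinates at some point of the totally nonnegative grassmannian. The \emph{positroid variety} $\Pi$ is the subvariety of the complex grassmannian on which the other Pl\"ucker coordinates vanish. We write $Y$ for its affine cone and set $d:=\dim Y$. The \emph{Grassmann necklace} of $\cM$ is $(I_1,\dots,I_n)$, where $I_j$ is the least element of $\cM$ for the order $j<j+1<\dots<n<1<\dots<j-1$. The loci where all the necklace coordinates are nonzero are denoted by $\Pi^\circ$ and $Y^\circ$, so that $Y^\circ\cong\Pi^\circ\times\C^*$. The quantum positroid variety of $\cM$ is
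\[
A:=\oqg/\langle\, [I] : I\notin\cM\,\rangle .
\]

We need the following known facts.
\begin{itemize}
\item[(P1)] The Pl\"ucker coordinates outside $\cM$ generate the ideal of $Y$, which is prime. The varieties $\Pi$ and $\Pi^\circ$ are the closed and open projected Richardson varieties of the grassmannian (see Section~\ref{sec-covers}). The set $\Pi\setminus\Pi^\circ$ is a union of positroid varieties of codimension one. See \cite{kls1,kls2}.
\item[(P2)] The algebra $A$ is a noetherian domain. The ideals that define these algebras are exactly the $T$-invariant primes of $\oqg$ other than the irrelevant ideal. See \cite{lln}.
\item[(P3)] There are Pl\"ucker coordinates $x_1,\dots,x_d$, indexed by elements of $\cM$ and including the necklace coordinates, with the following three properties.
\begin{itemize}
\item[(a)] Their quantum versions satisfy $x_ix_j=q^{\Lambda_{ij}}x_jx_i$ with $\Lambda_{ij}\in\Z$.
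\item[(b)] $\C[Y][x_1^{-1},\dots,x_d^{-1}]$ is the Laurent polynomial ring in $x_1,\dots,x_d$.
\item[(c)] Each $x_i$ outside the necklace vanishes on a prime divisor of $Y^\circ$ on which no other $x_j$ vanishes identically.
\end{itemize}
\end{itemize}
For (P3), take the face labels of a reduced plabic graph of $\cM$. They are weakly separated \cite{ops}, which gives (a) by \cite{sc}. They form a cluster of $\C[Y^\circ]$, with the necklace coordinates frozen \cite{gl1}. This gives (b), and (c) is visible on the torus obtained by mutating $x_i$.

The Hochschild cohomology of $A$ is $\HH^*(A)=\mathrm{Ext}^*_{A\otimes A^{\rm op}}(A,A)$, and $\HH^1(A)=\mathrm{Der}(A)/\mathrm{InnDer}(A)$. As $A$ is connected graded and noetherian, it has a resolution by graded free bimodules of finite rank. Hence $\HH^i(A)$ is the direct sum of finite-dimensional weight spaces $\HH^i(A)_\mu$, with $\HH^i(A)^T=\HH^i(A)_0$, and these commute with extension of the ground field. Since $A$ is defined over $\Q(q)$, we may work over
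\[
F:=\C((\h)),\qquad q=e^{\h}.
\]
We do so until Section~\ref{sec-main}.

\section{Quantisations and their localisations}\label{sec-quant}

Call a $\Ch$-module \emph{complete} if it is torsion-free and $\h$-adically complete. A \emph{complete complex} is a cochain complex $C$ of complete modules in degrees $\ge0$. The connecting map of $0\to C/\h\to C/\h^2\to C/\h\to0$ is a differential on $H^*(C/\h)$. We call its cohomology the \emph{Bockstein cohomology} of $C$.

\begin{lemma}\label{lem-complete}
Let $C\to C'$ be a map of complete complexes.

(i) If it is a quasi-isomorphism modulo $\h$, then it is a quasi-isomorphism.

(ii) If it is an isomorphism on Bockstein cohomology, then $H^i(C)\to H^i(C')$ becomes an isomorphism when the elements killed by $\h$ are factored out on both sides. In particular, it becomes an isomorphism when $\h$ is inverted.
\end{lemma}

\begin{proof}
(i) In the mapping cone, every cocycle is a coboundary plus $\h$ times a cocycle. Iterate and use completeness.

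(ii) Set $(\eta C)^i:=\{x\in\h^iC^i: dx\in\h^{i+1}C^{i+1}\}$. This is a complete complex. Its cohomology is $H^*(C)$ modulo the elements killed by $\h$, and $H^*(\eta C/\h)$ is the Bockstein cohomology of $C$; see \cite[Lemma 6.4 and Proposition 6.12]{bms}. Apply (i) to $\eta C\to\eta C'$.
\end{proof}

Now let $T$ be any complex torus, with Lie algebra $\ft$, and let $Y=\operatorname{Spec}R$ be any irreducible affine $T$-variety. We use the words \emph{homogeneous} and \emph{weight} for the grading by characters of $T$. An element $\xi\in\ft$ acts on elements of weight $\mu$ by the scalar $\langle\xi,\mu\rangle$.

\begin{definition}
A \emph{quantisation} of $Y$ is a graded $\Ch$-algebra $\cA=\bigoplus_\mu\cA_\mu$ such that each $\cA_\mu$ is complete and $\cA/\h\cA=R$ as graded algebras.
\end{definition}

We write $\bar a$ for the image of $a$ in $R$. The formula $\{\bar a,\bar b\}=\overline{\h^{-1}(ab-ba)}$ defines a $T$-invariant Poisson bracket, whose bivector we denote by $\pi$. A \emph{Casimir} is a rational function that Poisson commutes with $R$. For a nonzero rational function $c$, set
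\[
X_c:=c^{-1}\{c,-\}.
\]

Let $0\ne f\in R$ be homogeneous, with homogeneous lift $\tilde f$. Since $\ad_{\tilde f}$ is nilpotent on $\cA/\h^N$, the powers of $\tilde f$ form an Ore set there. Localising, and taking the inverse limit over $N$ in each weight, gives a quantisation $\cA_f$ of $Y_f=\operatorname{Spec}R_f$. A homogeneous element of $\cA_f$ is a unit as soon as its image in $R_f$ is. Consequently $\cA_f$ depends only on $Y_f$, and there are compatible maps $\cA_f\to\cA_{fg}$. These maps are injective modulo $\h$. Hence they are injective, and
\begin{equation}\label{eq-saturated}
\cA_f[\h^{-1}]\cap\cA_{fg}=\cA_f .
\end{equation}

Let $M$ be a graded $\cA$-bimodule with complete weight spaces. Write $C(\cA,M)_\mu$ for the complex of $\Ch$-multilinear Hochschild cochains that raise weights by $\mu$. It is a complete complex, and its reduction modulo $\h$ is the analogous complex $C(R,M/\h M)_\mu$. For a bounded complex $M$ we take the total complex. Set
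\[
\cH^*(\cA)_\mu:=H^*\big(C(\cA,\cA)_\mu\big)[\h^{-1}] .
\]
We call $Y$ \emph{conical} if some one-parameter subgroup of $T$ makes $R$ a connected $\N$-graded algebra.

\begin{lemma}\label{lem-restrict}
(i) Let $M$ be a bounded complex of graded $\cA_f$-bimodules with complete weight spaces. Then $C(\cA_f,M)_\mu\to C(\cA,M)_\mu$ is a quasi-isomorphism.

(ii) If $Y$ is conical, then $\cH^*(\cA)_\mu=\HH^*(\cA[\h^{-1}])_\mu$, compatibly with cup products.
\end{lemma}

\begin{proof}
(i) This holds modulo $\h$, because a graded free resolution of $R$ over $R\otimes R$ localises to one of $R_f$ over $R_f\otimes R_f$. Apply Lemma~\ref{lem-complete}(i).

(ii) The weight spaces of $\cA\otimes\cA^{\rm op}$ have finite rank. By Nakayama's lemma, a resolution of $R$ by graded free bimodules of finite rank lifts to such a resolution of $\cA$. This resolution is homotopy equivalent to the bar resolution, and homomorphisms out of it commute with inverting $\h$.
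\end{proof}

On the cone over the grassmannian, let $E_{ij}$ be the vector field that replaces column $i$ by column $j$.

\begin{lemma}\label{lem-flat}
In the setting of Section~\ref{sec-basic}, let $\cA$ be the $\Ch$-subalgebra of $A$ generated by the $[I]$. Then $\cA$ is a quantisation of $Y$, with $\pi=\sum_{i<j}E_{ij}\wedge E_{ji}$ and $\cA[\h^{-1}]=A$.
\end{lemma}

\begin{proof}
Each weight space of $\cA$ is free of finite rank, so $\cA/\h\cA$ has the same Hilbert function as $A$.

Suppose first that $A=\oqg$. Then $\cA/\h\cA$ maps onto $\C[Y]$. The Hilbert functions agree, by the standard monomial basis \cite{klr}, so this map is an isomorphism. The quantum matrix relations give the bracket
\[
\{m_{ai},m_{bj}\}=\big(\operatorname{sgn}(b-a)+\operatorname{sgn}(j-i)\big)\,m_{aj}m_{bi}
\]
on matrix entries. The first summand is a sum of wedge products of elementary row operations, and these kill maximal minors. The second summand is $\sum_{i<j}E_{ij}\wedge E_{ji}$.

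In general, (P1) now shows that $\cA/\h\cA$ is a factor of the $d$-dimensional domain $\C[Y]$. By (P1) and (P2), there is a chain of $d$ proper surjections of domains leading from $A$ to $F$. Each lowers the Gelfand--Kirillov dimension by at least one. So $\cA/\h\cA$ has dimension at least $d$, and must equal $\C[Y]$.
\end{proof}

\section{Transferring cohomology to an open subset}\label{sec-transfer}

In this section, $Y=\operatorname{Spec}R$ is any irreducible affine $T$-variety with a $T$-invariant Poisson bracket.

\begin{definition}\label{def-cover}
Let $f_0,\dots,f_m\in R$ be nonzero homogeneous elements such that the sets $U_i:=Y_{f_i}$ cover $Y$. We call this a \emph{contracting cover} if, for each $i\ge1$, the ring $S=R_{f_i}$ has an $\N$-grading $S=\bigoplus_{e\ge0}S_e$ with the following properties.
\begin{itemize}
\item[(a)] There are a homogeneous unit $c\in S$, an element $\xi\in\ft$ and a scalar $\kappa\in\C^*$ such that $X_c-\xi$ acts on $S_e$ by $\kappa e$.
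\item[(b)] The zero set of $S_+:=\bigoplus_{e>0}S_e$ is $U_i\setminus(U_0\cup\dots\cup U_{i-1})$.
\item[(c)] The local cohomology modules $H^j_{S_+}(S)$ vanish in all degrees $e\ge0$.
\end{itemize}
\end{definition}

We refer to $e$ as the \emph{degree}. By (a), it is compatible with the grading by weights.

\begin{theorem}\label{thm-transfer}
Let $\cA$ be a quantisation of $Y$, and suppose that $U_0,\dots,U_m$ is a contracting cover. Let $\mu$ be the weight of a nonzero homogeneous Casimir in $R$; for example, $\mu=0$. Then the maps
\[
C(\cA,\cA)_\mu\longrightarrow C(\cA,\cA_{f_0})_\mu\longleftarrow C(\cA_{f_0},\cA_{f_0})_\mu
\]
induce an isomorphism $\cH^*(\cA)_\mu\cong\cH^*(\cA_{f_0})_\mu$. These isomorphisms respect cup products.
\end{theorem}

\begin{proof}
Both maps respect cup products, and the second is a quasi-isomorphism by Lemma~\ref{lem-restrict}(i). To study the first, let
\[
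N_i:=\Big[\bigoplus_{j\le i}\cA_{f_j}\to\bigoplus_{j<l\le i}\cA_{f_jf_l}\to\cdots\Big]
\]
be the \v Cech complex of $U_0,\dots,U_i$. The map $\cA\to\cA_{f_0}$ factors as
\[
\cA\to N_m\to N_{m-1}\to\dots\to N_0=\cA_{f_0}.
\]
Since $Y$ is affine, $\cA\to N_m$ is a quasi-isomorphism modulo $\h$. So $C(\cA,\cA)_\mu\to C(\cA,N_m)_\mu$ is a quasi-isomorphism. The map $N_i\to N_{i-1}$ is a termwise split surjection with kernel
\[
L_i:=\Big[\cA_{f_i}\to\bigoplus_{j<i}\cA_{f_jf_i}\to\cdots\Big],
\]
which is a complex of $\cA_{f_i}$-bimodules. By Lemma~\ref{lem-restrict}(i) and the long exact sequences, it is enough to prove that, for $i\ge1$, the cohomology of
\[
C:=C(\cA_{f_i},L_i)_\mu
\]
is killed by $\h$.

Take $S,c,\xi,\kappa$ as in Definition~\ref{def-cover}, and lift $c$ to a homogeneous unit of $\cA_{f_i}$, also written $c$. It acts on $C$ by
\[
(\Phi\varphi)(a_1,\dots,a_r)=c\,\varphi(c^{-1}a_1c,\dots,c^{-1}a_rc)\,c^{-1}.
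\]
The map $\Phi$ is induced by a weight-preserving endomorphism of the bar resolution that lifts the identity. Hence $\Phi$ is homotopic to the identity. Also, $\Phi$ is the identity modulo $\h$, so $\Phi=1+\h\Psi$ for a chain map $\Psi$. Thus $\h\Psi$ is zero on $H^*(C)$. It remains to show that $\Psi$ is a quasi-isomorphism, and by Lemma~\ref{lem-complete}(i) we may check this modulo $\h$.

On $C/\h=C(S,L_i/\h)_\mu$, the map $\Psi$ is the action of the derivation $X_c$:
\[
(\Psi\varphi)(a_1,\dots,a_r)=X_c\big(\varphi(a_1,\dots,a_r)\big)-\sum_{l}\varphi(a_1,\dots,X_c(a_l),\dots,a_r).
\]
Write $X_c=\theta+\xi$, where $\theta$ acts on $S_e$ by $\kappa e$. The summand $\xi$ acts on cochains of weight $\mu$ by $\langle\xi,\mu\rangle$. The given Casimir is killed by $X_c$, so it is an eigenvector of $\theta$ in $S$ with eigenvalue $-\langle\xi,\mu\rangle$. Therefore $\langle\xi,\mu\rangle=-\kappa e_0$ for an integer $e_0\ge0$.

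By (b), the cohomology of $L_i/\h$ is $H^*_{S_+}(S)$. The action of a derivation on local cohomology does not depend on the elements used to form the \v Cech complex, as one sees by comparing two lists of elements with their union. So $\theta$ acts on the degree $b$ part of $H^j_{S_+}(S)$ by $\kappa b$.

The double complex $C/\h$ has a spectral sequence with first page
\[
\operatorname{Hom}\big(S^{\otimes r},H^j_{S_+}(S)\big)_\mu=\prod_{a\ge0}\operatorname{Hom}\big((S^{\otimes r})_a,H^j_{S_+}(S)\big)_\mu .
\]
On the factor indexed by $a$, the map $\Psi$ is composition with the operator that multiplies the degree $b$ part of $H^j_{S_+}(S)$ by $\kappa(b-a-e_0)$. By (c), only $b<0$ occurs, so this operator is bijective. Hence $\Psi$ is an isomorphism on the first page, and so on $H^*(C/\h)$.
\end{proof}

\section{Contracting covers arising from extremal coordinates}\label{sec-covers}

Let $G$ be a simply connected complex semisimple group, with opposite Borel subgroups $B^\pm$, maximal torus $T_G$ and Weyl group $W$. Fix an invariant form on $\mathfrak g$ for which short roots have squared length two, and choose root vectors with $(e_\alpha,f_\alpha)=1$.

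Let $\lambda\ne0$ be a dominant weight. Let $P\supseteq B^+$ be the stabiliser of the highest weight line in $V(\lambda)$, and let $\Gamma\subseteq V(\lambda)$ be the cone over $G/P$. The torus $T=T_G\times\C^*$ acts on $\Gamma$, and we write $\Eu\in\ft$ for the generator of the scalings. Viewing elements of $\mathfrak g$ as vector fields, we obtain the Poisson bivector
\begin{equation}\label{eq-standard}
\sum_{\alpha>0}e_\alpha\wedge f_\alpha
\end{equation}
on $\Gamma$, on $G/P$ and on $G/B^+$.

We call a bracket \emph{standard} if it is a nonzero multiple of \eqref{eq-standard} plus an element of $\bigwedge^2\ft$. The bracket of Lemma~\ref{lem-flat} is standard. Passing from one standard bracket to another changes $X_c$, for homogeneous $c$, only by a nonzero factor and an element of $\ft$. So in this section we may work with \eqref{eq-standard}.

Let $w\in W$ be minimal in $wW_P$ and let $v\le w$. The \emph{open projected Richardson variety} $\Pi^\circ$ is the image in $G/P$ of $(B^+wB^+\cap B^-vB^+)/B^+$, and $\Pi$ is its closure. Let $Y=\operatorname{Spec}R\subseteq\Gamma$ be the cone over $\Pi$, and let $Y^\circ$ be the punctured cone over $\Pi^\circ$. We use two known facts.
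\begin{itemize}
\item[(R1)] The variety $\Pi$ is normal with rational singularities. Moreover $R=\bigoplus_{e\ge0}H^0(\Pi,\cO(e))$, and $H^j(\Pi,\cO(e))=0$ for $j>0$ and $e\ge0$. In particular, $Y$ is normal. See \cite[Section 4]{kls2}, \cite{bc} and \cite[Section 4.2]{br}.
\item[(R2)] The $B^\pm$-orbits and $\Pi$ are Poisson subvarieties. The variety $\Pi^\circ$ is smooth and irreducible, and is a single $T_G$-orbit of symplectic leaves. See \cite{gy}.
\end{itemize}

The first lemma supplies condition (c). It is a relative form of a theorem of Flenner and Watanabe \cite{fl,wa}, and we adapt their argument.

\begin{lemma}\label{lem-negative}
Let $S$ be a finitely generated $\N$-graded domain over $\C$ with rational singularities, and suppose that $S_+\ne0$. Then $H^j_{S_+}(S)$ vanishes in degrees $\ge0$, for all $j$.
\end{lemma}

\begin{proof}
Choose generators $g_1,\dots,g_r$ of $S_+$, each lying in a single degree. The variety $Z=\operatorname{Proj}\bigoplus_{e\ge0}S_{\ge e}$ is projective and birational over $\operatorname{Spec}S$. It is covered by the spectra of the rings $(S_{g_l})_{\ge0}$. Each of these rings is the degree zero part of $S_{g_l}[t]$, where $\deg t=-1$, and so has rational singularities by Boutot's theorem \cite{bo}.

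Since both $Z$ and $\operatorname{Spec}S$ have rational singularities, $H^0(Z,\cO_Z)=S$ and the higher cohomology of $\cO_Z$ vanishes. Hence the complex $0\to S\to\bigoplus_l(S_{g_l})_{\ge0}\to\cdots$ is exact. This is the part in degrees $\ge0$ of the complex that computes $H^*_{S_+}(S)$.
\end{proof}

For $u\in W$, let $c_u$ be the linear coordinate on $V(\lambda)$ dual to an extremal weight vector $v_{u\lambda}$. Define $h_u\in\operatorname{Lie}T_G$ by $(h_u,-)=u\lambda$, and set $\xi_u:=h_u-(\lambda,\lambda)\Eu$. The next lemma uses the Kazhdan--Lusztig product decomposition of the chart $c_u\ne0$. Its Poisson geometry has been studied by Lu and Yu \cite{ly}; we give a direct proof of what we need.

\begin{lemma}\label{lem-contract}
The ring $\C[\Gamma][c_u^{-1}]$ has two $\N$-gradings whose degree derivations $\theta_u^+$ and $\theta_u^-$ satisfy
\[
X_{c_u}=\xi_u+2\theta_u^+=-\xi_u-2\theta_u^- .
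\]
The elements of positive degree for $\theta_u^\pm$ cut out the punctured cone over $B^\pm uP/P$. In particular, on that cone $X_{c_u}$ coincides with an element of $\ft$.
\end{lemma}

\begin{proof}
Let $N$ be the conjugate by $u$ of the unipotent radical of the parabolic subgroup opposite to $P$, and set $N^\pm=N\cap B^\pm$. A point of $\Gamma$ with $c_u\ne0$ can be written uniquely as $p=t\,gv_{u\lambda}$, with $t\in\C^*$ and $g\in N$. The function $c_u$ is $N$-invariant. So, for $\zeta\in\mathfrak g$,
\[
\frac{\zeta c_u}{c_u}(p)=c_u\big((\mathrm{Ad}_{g^{-1}}\zeta)\,v_{u\lambda}\big)=(\zeta,\mathrm{Ad}_gh_u).
\]
Write $\mathrm{Ad}_gh_u=m_-+h_u+m_+$, with $m_\pm\in\operatorname{Lie}N^\pm$. Define vector fields by $\theta_u^+(p):=m_-p$ and $\theta_u^-(p):=m_+p$. The displayed formula and \eqref{eq-standard} give $X_{c_u}=\theta_u^+-\theta_u^-$. Also $(\mathrm{Ad}_gh_u)p=(\lambda,\lambda)p$, which says that $\theta_u^++\theta_u^-+\xi_u=0$. The two formulas for $X_{c_u}$ follow.

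The map $N\to(N^-\backslash N)\times(N^+\backslash N)$ is an isomorphism of varieties; see \cite{kwy}. So our ring is the tensor product of $\C[c_u^{\pm1}]$, $\C[N^-\backslash N]$ and $\C[N^+\backslash N]$. The field $\theta_u^+$ is tangent to the $N^-$-orbits, and so kills the first two factors. The third factor is killed by $\theta_u^-$ and by $\Eu$, so $\theta_u^+$ acts on it as $-h_u$. This factor is a polynomial ring whose generators have as weights the roots $\beta$ of $N^-$. The eigenvalues $-(u\lambda,\beta)$ are positive integers, and the generators vanish simultaneously exactly when $g\in N^+$. This proves the claims for $\theta_u^+$. The argument for $\theta_u^-$ is symmetric.
\end{proof}

\begin{proposition}\label{prop-cover}
For any standard bracket, $Y$ has a contracting cover with $U_0=Y^\circ$. The affine variety $\Pi_w:=\Pi\cap B^+wP/P$ has a contracting cover with $U_0=\Pi^\circ$.
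\end{proposition}

\begin{proof}
Recall that $c_u$ vanishes nowhere on $B^\pm uP/P$. It vanishes on $B^+u'P/P$ unless $uW_P\le u'W_P$, and on $B^-u'P/P$ unless $uW_P\ge u'W_P$. We build the cover in three steps. In the first two steps, (c) follows from (b), (R1) and Lemma~\ref{lem-negative}, since $Y$ minus its vertex is a $\C^*$-bundle over $\Pi$.

\emph{Step 1: covering $Y_{c_w}$.} The projection identifies $B^+wB^+/B^+$ with $B^+wP/P$ as a Poisson variety. It identifies $\Pi_w$ with the intersection of this cell with the closure of $B^-vB^+/B^+$. Let $d_u$, $h_u$ and $\theta_u^\pm$ now denote the extremal coordinates and the associated data for a regular dominant weight $\rho$, and set $F_u:=d_u/d_w\in\C[\Pi_w]$.

List the elements $u$ of the Bruhat interval $[v,w]$ so that smaller elements come first, and take the open sets $\{F_u\ne0\}$ of $\Pi_w$ in this order. They cover $\Pi_w$, and the first is $\Pi^\circ$. The points of $\{F_u\ne0\}$ that lie in no earlier set are those in $B^-uB^+/B^+$. By Lemma~\ref{lem-contract}, on $\Pi_w$ we have
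\[
X_{F_u}=X_{d_u}-X_{d_w}=-2\theta_u^--h_u-h_w .
\]
The weight $u\rho-w\rho$ of $F_u$ is orthogonal to $u\rho+w\rho$, and $X_{F_u}(F_u)=0$. Hence $\theta_u^-(F_u)=0$.

The closed Richardson variety in $G/B^+$ is Poisson and torus-stable, so its ideal in the chart $d_u\ne0$ is $\theta_u^-$-stable. The coordinate ring of $\{F_u\ne0\}$ is obtained from the resulting $\N$-graded factor ring by inverting the degree zero element $F_u^{-1}$. So (a) and (b) hold, with $c=F_u$. This proves the statement about $\Pi_w$.

Now $Y_{c_w}=\Pi_w\times\C^*$, with coordinate $c_w$ on the second factor. Pull back the cover and give $c_w$ degree zero. Since $X_{c_w}\in\ft$ on $Y$, the element $X_{F_u}(c_w)$ is a scalar multiple of $c_w$. So (a) still holds after adding a multiple of $\Eu$ to $\xi$.

\emph{Step 2: covering the punctured cone.} List the cosets $uW_P<wW_P$ for which $c_u\ne0$ in $R$, with larger cosets first, and append the sets $Y_{c_u}$. The points of $Y_{c_u}$ that lie in no earlier set are those over $B^+uP/P$. The ideal of $Y$ is stable under the field $\theta_u^+$ of $\Gamma$, and Lemma~\ref{lem-contract} gives (a) and (b), with $c=c_u$.

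\emph{Step 3: the vertex.} Append $Y$ itself, with its usual grading, $c=1$ and $\xi=-\Eu$. Conditions (a) and (b) are clear, and (c) restates the assertions about $\cO(e)$ in (R1).
\end{proof}

\section{Cohomology on the open stratum}\label{sec-open}

Call a smooth irreducible affine Poisson $T$-variety $X$ \emph{transitive} if the Hamiltonian vector fields and $\ft$ span every tangent space. By (R2), both $\Pi^\circ$ and $Y^\circ$ are transitive.

A transitive variety has no proper nonempty closed subvariety that is stable under all these fields. In particular, a nonzero homogeneous Casimir has neither zeros nor poles on $X$. It is determined up to a scalar by its weight, because a Casimir of weight zero is killed by all vector fields.

\begin{lemma}\label{lem-pfaffian}
Let $X$ be transitive. Let $2r$ be the maximal rank of $\pi$, and set $\ell=\dim X-2r$. Then there are $\xi_1,\dots,\xi_\ell\in\ft$ such that $\pi^r\wedge\xi_1\wedge\dots\wedge\xi_\ell$ vanishes nowhere.
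\end{lemma}

\begin{proof}
Choose the $\xi_i$ so that this polyvector field is nonzero at one point. It is $\ft$-invariant. It is also invariant under Hamiltonian fields. Indeed, the bracket of a Hamiltonian field with $\xi_i$ is Hamiltonian, and the wedge product of $\pi^r$ with a Hamiltonian field is zero because $\pi^{r+1}=0$. So its zero locus is empty.
\end{proof}

We now reduce to the symplectic case by adjoining variables. A similar device is used for cluster varieties in \cite{ls,liu}.

\begin{proposition}\label{prop-open}
If $\cA$ is a quantisation of a transitive variety $X$, then $\cH^*(\cA)_0\cong H^*(X;F)$ as graded algebras.
\end{proposition}

\begin{proof}
Set $\cA':=\cA[y_1^{\pm1},\dots,y_\ell^{\pm1}]$. This is a quantisation of $X':=X\times(\C^*)^\ell$ for the torus $T\times(\C^*)^\ell$. Extend cochains of $\cA$ multilinearly over the $y_i$, and take cup products with the derivations $y_i\partial/\partial y_i$. This gives a chain map
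\[
C(\cA,\cA)_0\otimes{\textstyle\bigwedge}^*\C^\ell\longrightarrow C(\cA',\cA')_0 .
\]
Modulo $\h$, the Hochschild--Kostant--Rosenberg theorem identifies the cohomology of each side with the invariant polyvector fields on $X'$. So the map is a quasi-isomorphism. As the cup product is graded commutative, $\cH^*(\cA')_0\cong\cH^*(\cA)_0\otimes\bigwedge^*F^\ell$ as algebras.

Let $\cA''$ be the twist of $\cA'$ by the bicharacter
\[
\beta\big((\mu,a),(\nu,b)\big)=\exp\Big(\h\sum_ib_i\langle\xi_i,\mu\rangle\Big).
\]
Multiply the value of a cochain on arguments of weights $\gamma_1,\dots,\gamma_s$ by $\prod_{i<j}\beta(\gamma_i,\gamma_j)$. This gives an isomorphism of differential graded algebras $C(\cA',\cA')_0\cong C(\cA'',\cA'')_0$. The bivector of $\cA''$ is $\pi+\sum_i\xi_i\wedge y_i\partial/\partial y_i$, and its top exterior power vanishes nowhere, by Lemma~\ref{lem-pfaffian}. So Proposition~\ref{prop-symplectic} of the appendix applies to $\cA''$, and gives
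\[
\cH^*(\cA)_0\otimes{\textstyle\bigwedge}^*F^\ell\;\cong\;H^*(X;F)\otimes{\textstyle\bigwedge}^*F^\ell .
\]

Finally, the exterior generators can be cancelled one at a time. Suppose that a connected graded commutative algebra is written as $E=E_1\otimes\bigwedge[\varepsilon_1]=E_2\otimes\bigwedge[\varepsilon_2]$, with $\varepsilon_1,\varepsilon_2$ of degree one. Choose $\varepsilon\in E^1$ outside the two hyperplanes $E_1^1$ and $E_2^1$. Then $E=E_i\oplus E_i\varepsilon$ for $i=1,2$, and $\varepsilon^2=0$. Hence $E_1\cong E/(\varepsilon)\cong E_2$.
\end{proof}

\section{Derivations of arbitrary weight}\label{sec-der}

In this section we return to a positroid cone $Y=\operatorname{Spec}R$ and the quantisation $\cA$ of Lemma~\ref{lem-flat}. Let $\fd$ be the image of $\ft$ in the derivations of $R$, that is, the span of the column derivations. It also acts on $\cA$, since $R$ and $\cA$ have the same weights. Let $f_0$ be the product of the necklace coordinates. A \emph{boundary divisor} is an irreducible component of $Y\setminus Y^\circ$.

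Take $x_1,\dots,x_d$ as in (P3), so that $\{x^a,x^b\}=\Lambda(a,b)x^{a+b}$ for $a,b\in\Z^d$. The algebra $\cA_{x_1\cdots x_d}$ is the quantum torus on the $x_i$, completed in each weight. Let $\cZ$ be the set of ordered quantum monomials $x^a$ with $\Lambda(a,-)=0$. These are the central monomials of the quantum torus.

For $z\in\cZ$, the Casimir $\bar z$ is a unit on $Y^\circ$. By (P3)(c), it therefore involves only necklace coordinates, and so $z\in\cA_{f_0}$. Thus $\cZ$ is the set of Laurent monomials in the necklace coordinates that are central in the division ring of fractions of $A$. Distinct elements of $\cZ$ have distinct weights.

\begin{lemma}\label{lem-necklace}
If $c$ is a necklace coordinate, then $X_c\in\fd$.
\end{lemma}

\begin{proof}
The Pl\"ucker relation that exchanges column $i$ says that $\sum_{j\ne i}E_{ij}\wedge E_{ji}=D_i\wedge\Eu$. So moving the first column to the end of the order changes $\sum_{i<j}E_{ij}\wedge E_{ji}$ by an element of $\bigwedge^2\ft$. Hence the bracket is standard for the Borel subgroups attached to each cyclic order. For the order that starts at $j$, the variety $\Pi^\circ$ lies in the Schubert cell of $I_j$. Now apply the last sentence of Lemma~\ref{lem-contract}.
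\end{proof}

Part (i) of the next lemma uses the familiar principle that a divisor along which the invariant volume form of a torus has a pole is toric; compare \cite{ghk}.

\begin{lemma}\label{lem-toric}
Let $D$ be a boundary divisor.

(i) The group of monomials in the $x_i$ has a basis $t,y_2,\dots,y_d$ such that the local ring $\cO_{Y,D}$ is the localisation of $\C[t,y_2^{\pm1},\dots,y_d^{\pm1}]$ at $(t)$.

(ii) Let $g$ be a homogeneous rational function with a pole along $D$, and suppose that $\{g,-\}$ preserves $\cO_{Y,D}$. Then the leading term $t^{-e}\phi(y_2,\dots,y_d)$ of $g$ is a Casimir of the same weight as $g$.
\end{lemma}

\begin{proof}
(i) The polyvector field of Lemma~\ref{lem-pfaffian} is invariant under rescaling the $x_i$. So it is a nonzero constant multiple of $\bigwedge_ix_i\partial/\partial x_i$. It vanishes along $D$, because $\pi$ and $\ft$ are tangent to $D$. Hence the form $\Omega=\bigwedge_id\log x_i$ has a pole along $D$.

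Choose the basis so that $y_2,\dots,y_d$ have order zero along $D$ and $t$ has order $\ge0$. Then $\Omega=\pm d\log t\wedge d\log y_2\wedge\dots\wedge d\log y_d$. The pole forces $t$ to vanish on $D$, and $y_2,\dots,y_d$ to be algebraically independent on $D$. So $\cO_{Y,D}$ dominates the stated discrete valuation ring. They have the same field of fractions, and hence are equal.

(ii) Let $\gamma$ be the leading term. It has the same weight as $g$, since $T$ acts by rescaling monomials. The bracket preserves the degree in $t$, and $\{g,y_j\}$ has no pole along $D$. Hence $\{\gamma,y_j\}=0$ for each $j$. Then $0=\{\gamma,\gamma\}=-e\gamma t^{-1}\{\gamma,t\}$, and so $\{\gamma,t\}=0$ too.
\end{proof}

For $z\in\cZ$, set $\fd_z:=\{\xi\in\fd:\bar z\,\xi(R)\subseteq R\}$. By Lemma~\ref{lem-toric}(i), a nonzero field $\bar z\xi$ is regular along $D$ in just two cases. Either $\bar z$ is regular along $D$, or $\bar z$ has a simple pole there and $\xi$ is a multiple of $t\partial/\partial t$. As $Y$ is normal, this gives the following description.
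\begin{itemize}
\item[(D1)] If $\bar z$ is regular on $Y$, then $\fd_z=\fd$.
\item[(D2)] Suppose that $\bar z$ has just one polar divisor, that the pole is simple, and that this divisor is fixed pointwise by a one-parameter subgroup of $T$ acting nontrivially on $Y$. Then $\fd_z$ is the line spanned by the generator of this subgroup.
\item[(D3)] In all other cases, $\fd_z=0$.
\end{itemize}

\begin{proposition}\label{prop-poisson}
Let $V$ be a Poisson derivation of $R$ of weight $\mu$. Then $V=\{g,-\}+\bar z\xi$, where $g\in R_\mu$, the element $z\in\cZ$ has weight $\mu$, and $\xi\in\fd_z$. The last term is absent if no element of $\cZ$ has weight $\mu$.
\end{proposition}

\begin{proof}
Extend $V$ to the Laurent polynomial ring, and write it as a finite sum of derivations $V_a\colon x^b\mapsto\eta_a(b)x^{a+b}$, where each $\eta_a$ is a linear form. Each $V_a$ is a Poisson derivation, and this means that $\eta_a\wedge\Lambda(a,-)=0$. So if $x^a$ is not a Casimir, then $V_a$ is a multiple of $\{x^a,-\}$. Hence
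\[
V=\{g,-\}+\bar z\eta ,
\]
where $g$ is a combination of non-Casimir monomials of weight $\mu$, and $\eta$ is a constant combination of the $x_i\partial/\partial x_i$. If no element of $\cZ$ has weight $\mu$, put $\eta=0$ and $\bar z=1$.

Let $D$ be a boundary divisor. The ring $\C[t,y_2^{\pm1},\dots,y_d^{\pm1}]$ is the intersection of $\cO_{Y,D}$ with the Laurent polynomial ring. So $V$ preserves it, and therefore each $V_a$ does. By Lemma~\ref{lem-toric}(ii), no monomial of $g$ has a pole along $D$.

Transitivity at a point of the torus shows that $\eta=\sum_ib_iX_{x_i}+\xi'$, with $b_i\in\C$ and $\xi'\in\fd$. So the vector field
\[
V':=\{g/\bar z,-\}+\sum_ib_iX_{x_i}=\bar z^{-1}V-\xi'
\]
is regular on $Y^\circ$. Let $E$ be a prime divisor of $Y^\circ$ on which some $x_i$ vanishes, and let $s$ be a local equation for $E$. Since $E$ is $T$-stable and $Y^\circ$ is transitive, $E$ is not Poisson. Thus $\{s,f\}$ is a unit of $\cO_{Y,E}$ for some $f\in R$.

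If $g/\bar z$ had a pole of order $e\ge1$ along $E$, then $V'(f)$ would have a pole of order $e+1$. So $g$ is regular along $E$. We have now checked every prime divisor of $Y$ outside the torus, and so $g\in R$.

The absence of a simple pole in $V'(f)$ gives $\sum_ib_i\operatorname{ord}_E(x_i)=0$. By (P3)(c), we get $b_i=0$ unless $x_i$ is a necklace coordinate. So $\eta\in\fd$, by Lemma~\ref{lem-necklace}. Finally, $\bar z\eta=V-\{g,-\}$ preserves $R$.
\end{proof}

\begin{lemma}\label{lem-lift}
Let $z\in\cZ$.

(i) If $f\in R$ is nonzero and homogeneous, and $\bar z\in R_f$, then $z\in\cA_f$.

(ii) If $\xi\in\fd_z$, then $z\xi$ is a derivation of $\cA$.
\end{lemma}

\begin{proof}
(i) Work in the weight of $z$ inside $\cA_{ff_0}$. Suppose that $z=z_0+\h^jg$, with $z_0\in\cA_f$; this is possible for $j=1$. As $z$ is central, $\ad_g=-\h^{-j}\ad_{z_0}$. So $\h^{-1}\ad_g$ preserves $\cA_f$, by \eqref{eq-saturated}, and $\{\bar g,-\}$ preserves $R_f$.

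Suppose that $\bar g$ had a pole along a boundary divisor that meets $Y_f$. By Lemma~\ref{lem-toric}(ii), its leading term would be a multiple of $\bar z$, which has no such pole. Hence $\bar g\in R_f$, and we can replace $j$ by $j+1$. By completeness, $z\in\cA_f$.

(ii) In case (D1), apply (i) with $f=1$. In case (D2), let $D$ be the polar divisor, and scale $\xi$ so that $\xi=t\partial/\partial t$. Then a nonzero homogeneous rational function of weight $\nu$ has order $\langle\xi,\nu\rangle$ along $D$.

Let $a\in\cA$ be homogeneous, with $\xi(a)\ne0$; we must show that $za\in\cA$. The weight of $a$ is that of a regular function, so it pairs with $\xi$ to give at least $1$. Hence the weight $\nu$ of $za$ satisfies $\langle\xi,\nu\rangle\ge0$. By (i), $za\in\cA_f$ for every nonzero homogeneous $f$ that vanishes on $D$.

Suppose that $za=a_0+\h^jg$, with $a_0\in\cA_\nu$; this is possible for $j=0$. By \eqref{eq-saturated}, $g$ lies in each such $\cA_f$, and so $\bar g$ is regular on $Y\setminus D$. It is regular along $D$ because of its weight. So $\bar g\in R$, and we can replace $j$ by $j+1$. By completeness, $za\in\cA$.
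\end{proof}

\section{The main theorems}\label{sec-main}

\subsection{Invariant cohomology in all degrees}

\begin{theorem}\label{thm-general}
Let $Y$ be the cone over a projected Richardson variety in $G/P\subseteq\mathbb P(V(\lambda))$. Let $\cA$ be any quantisation of $Y$ whose bracket is standard, and set $A=\cA[\h^{-1}]$. Then
\[
\HH^*(A)^T\cong H^*(Y^\circ;F)
\]
as graded algebras. If $z\in A$ is a nonzero central element of weight $\mu$, then multiplication by $z$ is an isomorphism $\HH^*(A)^T\to\HH^*(A)_\mu$.
\end{theorem}

\begin{proof}
Take the cover of Proposition~\ref{prop-cover}. Lemma~\ref{lem-restrict}(ii), Theorem~\ref{thm-transfer} and Proposition~\ref{prop-open} give, in turn,
\[
\HH^*(A)_0=\cH^*(\cA)_0\cong\cH^*(\cA_{f_0})_0\cong H^*(Y^\circ;F).
\]
For the second claim, scale $z$ so that $z\in\cA$ and $\bar z\ne0$. Then $\bar z$ is a Casimir, so Theorem~\ref{thm-transfer} also applies in weight $\mu$. Moreover $\bar z$ is a unit on $Y^\circ$. Hence $z$ is a central unit of $\cA_{f_0}$, and it carries $\cH^*(\cA_{f_0})_0$ isomorphically onto $\cH^*(\cA_{f_0})_\mu$.
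\end{proof}

This applies, for instance, to the quantum flag varieties and quantum Schubert varieties of every type, and to their multiparameter twists. We now return to an arbitrary field $K$ of characteristic zero, with $q$ transcendental over $\Q$.

\begin{theorem}\label{thm-positroid}
Let $A$ be a quantum positroid variety over $K$. Then $\HH^i(A)^T\cong H^i(Y^\circ;K)$ for all $i$. If $K$ is algebraically closed, then $\HH^*(A)^T\cong H^*(Y^\circ;K)$ as graded algebras. The sum of the spaces $\HH^*(A)_\mu$, as $\mu$ runs over the weights of the centre $Z(A)$, is $Z(A)\otimes\HH^*(A)^T$.
\end{theorem}

\begin{proof}
Over $F$, this follows from Lemma~\ref{lem-flat} and Theorem~\ref{thm-general}. The linear statements descend to $\Q(q)$ and then extend to $K$. Two finite-dimensional graded $\Q(q)$-algebras that become isomorphic over $F$ become isomorphic over the algebraic closure of $\Q(q)$, by the Nullstellensatz.
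\end{proof}

\begin{corollary}
Suppose that $\gcd(k,n)=1$. Then
\[
\sum_{i\ge0}\dim\HH^i\big(\oqg\big)^T\,t^i=(1+t)^n\sum_{\gamma}t^{(k-1)(n-k-1)-2\,\mathrm{area}(\gamma)} .
\]
Here $\gamma$ runs over the lattice paths in a $k\times(n-k)$ rectangle that stay above the diagonal, and $\mathrm{area}(\gamma)$ is the number of whole squares between $\gamma$ and the diagonal. In particular, the total dimension is $\frac{2^n}{n}\binom nk$.
\end{corollary}

\begin{proof}
By \cite{gl2}, the Poincar\'e polynomial of $\Pi^\circ$ is the right hand side divided by $1+t$. Now use $Y^\circ\cong\Pi^\circ\times\C^*$.
\end{proof}

For example, $\cO_q(G(3,8))$ gives $(1+t)^8(1+t^2+2t^4+2t^6+t^8)$. The next corollary includes the quantum determinantal rings.

\begin{corollary}
Let $A'$ be a factor of the algebra of $k\times(n-k)$ quantum matrices by a torus-invariant prime ideal. Let $\Pi^\circ$ be the corresponding open positroid variety. Then $\HH^i(A')^T\cong H^i(\Pi^\circ;K)$ for all $i$.
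\end{corollary}

\begin{proof}
We may work over $F$. Set $c=[1,\dots,k]$. By the dehomogenisation equality \cite[Section 4]{ll} and (P2), the algebra $A'$ is the degree zero part of $A[c^{-1}]$, for a quantum positroid variety $A$ in which $c\ne0$. The degree zero part of $\cA[c^{-1}]$ is generated by the quantum matrix entries, and is a quantisation of the conical variety $\Pi\cap\{c\ne0\}$. Choose $B^+$ so that $\{c\ne0\}$ is its open orbit. Then this variety is $\Pi_w$, and we conclude as in Theorem~\ref{thm-general}, using the second cover of Proposition~\ref{prop-cover}.
\end{proof}

\subsection{The first cohomology group}

The set $\cZ$ and the spaces $\fd_z$ of (D1)--(D3) are given by rational data, so they make sense over $K$.

\begin{theorem}\label{thm-derivations}
Let $A$ be a quantum positroid variety over $K$. For each $z\in\cZ$, the space $z\fd_z$ consists of derivations of $A$, and
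\[
\mathrm{Der}(A)=\mathrm{InnDer}(A)\oplus\bigoplus_{z\in\cZ}z\,\fd_z .
\]
Hence $\HH^1(A)\cong\bigoplus_{z\in\cZ}z\fd_z$.
\end{theorem}

\begin{proof}
We may work over $F$, and in a single weight $\mu$. Let $M$ be the finitely generated $\Ch$-module of derivations of $\cA$ of weight $\mu$. Then $M[\h^{-1}]=\mathrm{Der}(A)_\mu$, and $M/\h M$ embeds in the space of Poisson derivations of $R$.

The module $M$ contains $\h^{-1}\ad_g$ for each $g\in\cA_\mu$. If $z\in\cZ$ has weight $\mu$, then $M$ also contains $z\fd_z$, by Lemma~\ref{lem-lift}. By Proposition~\ref{prop-poisson}, these elements span $M/\h M$. So they generate $M$, by Nakayama's lemma.

To see that the sum is direct, expand in the completed quantum torus. The monomial $zx_i$ does not occur in $\ad_g(x_i)$, since $z$ is central. It does occur in $z\xi(x_i)$ for some $i$, unless $\xi=0$.
\end{proof}

\begin{example}
Let $A=\oqg$, with $2\le k\le n-2$. Only one Pl\"ucker coordinate vanishes on a given boundary divisor, and the weights of the others span $\Q^n$. So (D2) does not occur. The centre of $A$ is $K$ \cite{ll}, so (D1) occurs only for $z=1$. We recover, for transcendental $q$, the theorem of \cite{ll} that $D_1,\dots,D_n$ form a basis of $\HH^1(A)$.

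Case (D2) does occur for other positroids. For $k=1$ and $n=3$, the monomial $z=[1][2]^{-1}[3]$ is central, and $zD_2$ sends $[2]$ to a multiple of $[1][3]$. This is one of the exceptional derivations of quantum affine space found by Alev and Chamarie \cite{ac}.
\end{example}

\appendix

\section{Quantisations of symplectic varieties}

The additive form of the following result, without the torus, is due to Nest and Tsygan \cite{nt} in the smooth setting; see \cite{de} for algebraic varieties. We include a proof because we need the cup product and the weight zero subcomplex.

\begin{proposition}\label{prop-symplectic}
Let $\cA$ be a quantisation of a smooth affine $T$-variety $X$, and suppose that $\pi$ is nondegenerate. Then $\cH^*(\cA)_0\cong H^*(X;F)$ as graded algebras.
\end{proposition}

\begin{proof}
Set $R=\C[X]$ and identify each $\cA_\mu$ with $R_\mu[[\h]]$. The product of $\cA$ extends to a product $\star$ on $R[[\h]]$. Let $C$ be the Hochschild cochain algebra of $(R[[\h]],\star)$ over $\Ch$.

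By the Hochschild--Kostant--Rosenberg (HKR) theorem, $H^*(C/\h)$ is the space of polyvector fields. The Bockstein differential is $[\pi,-]$, up to normalisation. Since $\pi$ is nondegenerate, it identifies this complex with the algebraic de Rham complex of $X$. For the subalgebra $C(\cA,\cA)_0\subseteq C$ we obtain in the same way the $T$-invariant forms. These have the same cohomology, because $T$ is connected. So $\cH^*(\cA)_0\cong H^*(C)[\h^{-1}]$, by Lemma~\ref{lem-complete}(ii).

The HKR theorem also holds for polydifferential cochains. So their inclusion in the Hochschild complex of $R$ is a quasi-isomorphism of differential graded Lie algebras. After applying an automorphism of the module $R[[\h]]$, we may therefore assume that the coefficients of $\star$ are bidifferential operators. Let $C_{\rm diff}\subseteq C$ be the subalgebra of cochains with polydifferential coefficients. It has the same cohomology as $C$, by Lemma~\ref{lem-complete}(i).

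For a Stein open subset $V$ of the complex manifold $X$, define $\mathcal D(V)$ in the same way as $C_{\rm diff}$, using holomorphic polydifferential operators of finite order on $V$. By HKR and Cartan's Theorem B, $H^*(\mathcal D(V)/\h)$ is the space of holomorphic polyvector fields on $V$. Choose a cover $\mathcal V$ of $X$ whose nonempty finite intersections are Stein and contractible, for instance by small convex balls for a K\"ahler metric. There are maps of differential graded algebras
\[
C_{\rm diff}\longrightarrow\check C(\mathcal V,\mathcal D)\longleftarrow\check C(\mathcal V,\Ch),
\]
and all three are complete complexes. We claim that both maps become quasi-isomorphisms when $\h$ is inverted.

Modulo $\h$, the cohomology of the middle term is the space of holomorphic polyvector fields on $X$, again by Theorem B. So, on Bockstein cohomology, the first map is the comparison between algebraic and holomorphic de Rham cohomology. This is an isomorphism by Grothendieck's theorem, and Lemma~\ref{lem-complete}(ii) applies.

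For a contractible Stein set $V$, the unit $\Ch\to\mathcal D(V)$ is an isomorphism on Bockstein cohomology, by the holomorphic de Rham theorem. By Lemma~\ref{lem-complete}(ii), $H^0(\mathcal D(V))=\Ch$, and $H^j(\mathcal D(V))$ is killed by $\h$ for $j>0$. So in the spectral sequence of the middle term the bottom row is $\check C(\mathcal V,\Ch)$, and the other rows are killed by $\h$. This proves the claim for the second map.

Since $X$ has the homotopy type of a finite complex, the cohomology ring of $\check C(\mathcal V,\Ch)[\h^{-1}]$ is $H^*(X;F)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ac} J. Alev and M. Chamarie, D\'erivations et automorphismes de quelques alg\`ebres quantiques, Comm. Algebra 20 (1992).

\bibitem{bms} B. Bhatt, M. Morrow and P. Scholze, Integral $p$-adic Hodge theory, Publ. Math. IH\'ES 128 (2018).

\bibitem{bc} S. Billey and I. Coskun, Singularities of generalized Richardson varieties, arXiv:1008.2785.

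\bibitem{bo} J.-F. Boutot, Singularit\'es rationnelles et quotients par les groupes r\'eductifs, Invent. Math. 88 (1987).

\bibitem{br} M. Brion, Lectures on the geometry of flag varieties, arXiv:math/0410240.

\bibitem{de} V. Dolgushev and P. Etingof, Hochschild cohomology of quantized symplectic orbifolds and the Chen--Ruan cohomology, arXiv:math/0410562.

\bibitem{fl} H. Flenner, Rationale quasihomogene Singularit\"aten, Arch. Math. 36 (1981).

\bibitem{gl1} P. Galashin and T. Lam, Positroid varieties and cluster algebras, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

\bibitem{gl2} P. Galashin and T. Lam, Positroids, knots, and $q,t$-Catalan numbers, arXiv:2012.09745.

\bibitem{gy} K. R. Goodearl and M. Yakimov, Poisson structures on affine spaces and flag varieties. II, arXiv:math/0509075.

\bibitem{ghk} M. Gross, P. Hacking and S. Keel, Birational geometry of cluster algebras, Algebr. Geom. 2 (2015).

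\bibitem{klr} A. C. Kelly, T. H. Lenagan and L. Rigal, Ring theoretic properties of quantum grassmannians, arXiv:math/0208152.

\bibitem{kls1} A. Knutson, T. Lam and D. E. Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013).

\bibitem{kls2} A. Knutson, T. Lam and D. E. Speyer, Projections of Richardson varieties, J. Reine Angew. Math. 687 (2014).

\bibitem{kwy} A. Knutson, A. Woo and A. Yong, Singularities of Richardson varieties, arXiv:1209.4146.

\bibitem{ls} T. Lam and D. E. Speyer, Cohomology of cluster varieties, I, Algebra Number Theory 16 (2022).

\bibitem{llm} S. Launois and T. H. Lenagan, The first Hochschild cohomology group of quantum matrices and the quantum special linear group, arXiv:math/0608679.

\bibitem{ll} S. Launois and T. H. Lenagan, Derivations and the first Hochschild cohomology group of the quantum grassmannian, arXiv:2401.10159.

\bibitem{lln} S. Launois, T. H. Lenagan and B. M. Nolan, Total positivity is a quantum phenomenon: the grassmannian case, arXiv:1906.06199.

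\bibitem{llo} S. Launois, S. A. Lopes and I. Oppong, Derivations and Hochschild cohomology of quantum nilpotent algebras, arXiv:2505.06205.

\bibitem{liu} H. Liu and T. Liu, Motivic mirror symmetry for sink-recurrent cluster varieties, arXiv:2611.12863.

\bibitem{ly} J.-H. Lu and S. Yu, Bott--Samelson atlases, total positivity, and Poisson structures on some homogeneous spaces, arXiv:1906.03480.

\bibitem{ms} M. Movshev and A. Schwarz, Quantum deformation of planar amplitudes, arXiv:1711.10053.

\bibitem{nsw} D. Naidu, P. Shroff and S. Witherspoon, Hochschild cohomology of group extensions of quantum symmetric algebras, arXiv:0911.3696.

\bibitem{nt} R. Nest and B. Tsygan, Algebraic index theorem, Comm. Math. Phys. 172 (1995).

\bibitem{ops} S. Oh, A. Postnikov and D. E. Speyer, Weak separation and plabic graphs, Proc. Lond. Math. Soc. 110 (2015).

\bibitem{op} J. M. Osborn and D. S. Passman, Derivations of skew polynomial rings, J. Algebra 176 (1995).

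\bibitem{sc} J. Scott, Quasi-commuting families of quantum minors, arXiv:math/0008100.

\bibitem{to} M. Towers, Poisson and Hochschild cohomology and the semiclassical limit, arXiv:1304.6003.

\bibitem{wa} K. Watanabe, Rational singularities with $k^*$-action, in: Commutative Algebra (Trento, 1981), Dekker, 1983.

\end{thebibliography}

\end{document}
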